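# Optimal Universal Representations from Few Samples, and Private Query Release with Public Data

Claude

*Autonomous unpublished manuscript*

## 1. Synopsis

A universal representation quantizes a random input to a few bits, from which any function in a given class can later be predicted with error at most $\alpha$. For a class with VC dimension $d$ and dual VC dimension $d^*$, Hu, Jayant, Li, Okoroafor, and Shetty [15] showed that the optimal length is $\Theta(d^*\log(1/\alpha))$ bits. When the input distribution is unknown, they attain this length with exponentially many samples in $d^*$. They asked whether the sample size of PAC learning is enough.

We show that it is. A deterministic learner attains the optimal length, with probability $1-\beta$, from $O\big((d\log(1/\alpha)+\log(1/\beta))/\alpha\big)$ samples. In the worst case, no finite length can be attained with a smaller order of samples.

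We then consider differentially private query release with public data. We reduce the private sample size from $\tilde O(d^{3/2}\sqrt{d^*}/\alpha^2)$ to $\tilde O(d\sqrt{d^*}/\alpha^2)$, and prove that the new bound is tight up to logarithmic factors.

## 2. Introduction

Data is often compressed before its use is known. An encoder observes $X\sim D$ and stores $b$ bits. Later, a decoder is handed a task $f$ from a class $\mathcal F$ of binary functions and must guess $f(X)$. One deterministic encoder has to serve every task.

For a known $D$, $O(d^*\log(1/\alpha))$ bits suffice [15]. In applications, however, the encoder is built from samples. Two learners are given in [15]. One has optimal length but uses more than $(1/\alpha)^{d^*}$ samples. The other uses as few samples as PAC learning, but its length is larger by a factor of $d$, which can be exponential in $d^*$. This leaves the following question, posed there.

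> *Can the optimal length and the PAC sample size be attained together?*

The difficulty is that an optimal quantizer may need far more cells than there are samples. Most of its cells then contain no training point.

### 2.1 Main contributions

We answer the question in the affirmative with a quantizer that we call the *Sequentially Tilted Quantizer* (STQ); see Theorem 1. Theorem 2 shows that its sample size is optimal in $d$, $\alpha$, and $\beta$, even among learners that may output much longer representations.

| Learner | Length | Samples (constant $\beta$) |
|---|---|---|
| [15], first learner | $O(d^*\log\frac1\alpha)$ | $(C/\alpha)^{d^*+1}\log^{d^*+2}\frac1\alpha$ |
| [15], second learner | $O(d\,d^*\log\frac1\alpha)$ | $O(\frac d\alpha\log\frac1\alpha)$ |
| STQ (Theorem 1) | $O(d^*\log\frac1\alpha)$ | $O(\frac d\alpha\log\frac1\alpha)$ |
| Any learner (Theorem 2) | any finite length | $\Omega(\frac d\alpha\log\frac1\alpha)$ |

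Our second set of results concerns the problem of Bassily et al. [3]: estimate the means of all $f\in\mathcal F$ from a public sample and a private sample. Theorems 3–5 identify three regimes, in the worst case over classes and under the parameter conditions stated there.

* Below order $(d/\alpha)\log(1/\alpha)$ public samples, no number of private samples is enough.
* From there up to order $d/\alpha^2$ public samples, $\tilde\Theta\big(d\sqrt{d^*}/(\varepsilon\alpha^2)\big)$ private samples are necessary and sufficient.
* Above order $d/\alpha^2$, classical uniform convergence shows that the public sample alone is enough.

### 2.2 Remarks on techniques

The worst-case error over tasks is a nonlinear cost. In contrast, the *average* error under a distribution $q$ on tasks can be made small at every input by a covering argument that does not involve $D$. We pass from the average to the maximum by tilting $q$ exponentially towards tasks that have suffered errors. This is the multiplicative weights method [12], used as in Blackwell approachability [4] and in the reweighting of Chazelle and Welzl [8].

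Applied in the usual way, the method yields a random mixture of quantizers. To get one deterministic quantizer, we run it along the *domain*. We order the possible inputs, and quantize each with the tilt computed from the sample points that precede it. The sample then cuts the domain into a few intervals, each with its own codebook. Since the codebook at an input is fixed before the samples at that input are counted, a supermartingale controls the true error. No union bound over quantizers is needed.

### 2.3 Prior work

With shared randomness, the role of $d^*$ goes back to Kremer, Nisan, and Ron [16], and the bound $O(d^*\log(1/\alpha))$ to [5, 20]. The characterization by covering numbers is due to Molinaro, Woodruff, and Yaroslavtsev [20]. The deterministic and sample-based problems are from [15], which also proves an $\Omega(\alpha^{-1}\log(1/\alpha))$ sample lower bound for thresholds at near-optimal length.

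Bassily et al. [3] release all means using $\tilde O(d/\alpha)$ public and $\tilde O(d^{3/2}\sqrt{d^*}/\alpha^2)$ private samples. Their lower bounds are $\tilde\Omega(\sqrt{d^*}/\alpha)$ private samples, when there are $o(1/\alpha^2)$ public ones, and $\Omega(1/\alpha)$ public samples. We know of no later improvement. The first step of STQ, which replaces an input by its pattern on a finite cover, is theirs and is also used in [15].

Our private lower bound adapts known tools. Bun, Ullman, and Vadhan [7] composed fingerprinting with reconstruction for query release without public data; see also [18]. We use the fingerprinting identity of [6, 11]. Fingerprinting with public data appears in [22] for mean estimation.

### Organization

Section 3 gives the setup. Sections 4 and 5 state our results for representations and for query release, respectively. All proofs are in Section 6.

## 3. Setup and preliminaries

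We write $\log$ and $\ln$ for logarithms to the base $2$ and $e$, and $[n]=\{1,\dots,n\}$. The symbols $c,C$ denote positive absolute constants. The class $\mathcal F\subseteq\{0,1\}^{\mathcal X}$ has VC dimension $d$. Its dual VC dimension $d^*$ is the VC dimension of the maps $f\mapsto f(x)$, $x\in\mathcal X$. We assume $1\le d,d^*<\infty$ and the usual measurability conditions of VC theory.

### 3.1 Universal representations

A *representation of length $b$* is a pair of deterministic maps $\mathrm{Enc}:\mathcal X\to\{0,1\}^b$ and $\mathrm{Dec}:\{0,1\}^b\times\mathcal F\to\{0,1\}$. Its *error* under $D$ is
$$
\sup_{f\in\mathcal F}\ \Pr_{X\sim D}\big(\mathrm{Dec}(\mathrm{Enc}(X),f)\ne f(X)\big).
$$
A *learner* knows $\mathcal F$, receives i.i.d. samples from $D$, and outputs a representation.

For a finitely supported distribution $q$ on $\mathcal F$, let $\rho_q(x,x')=q\{f:f(x)\ne f(x')\}$. Denote by $\mathsf N(\eta)$ the least integer such that, for every $q$, the set $\mathcal X$ is covered by that many closed $\rho_q$-balls of radius $\eta$.

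### 3.2 Query release with public data

A *mechanism* $\mathcal A$ receives $n_{\rm pub}$ public and $n_{\rm priv}$ private i.i.d. samples from $D$, and outputs $G:\mathcal F\to\mathbb R$. It is *$(\varepsilon,\delta)$-private* if
$$
\Pr(\mathcal A(w,s)\in E)\le e^\varepsilon\Pr(\mathcal A(w,s')\in E)+\delta
$$
for every event $E$, public sample $w$, and private samples $s,s'$ that differ in one record. It is *$\alpha$-accurate* if, for every $D$, with probability at least $0.99$ we have $|G(f)-D(f)|\le\alpha$ for all $f\in\mathcal F$. Here $D(f)=\mathbb E_D[f]$.

### 3.3 Known results

**Fact A** (Haussler [14]). In a class of VC dimension $v$, under any probability measure, a subfamily with all pairwise disagreement probabilities above $\eta$ has at most $e(v+1)(2e/\eta)^v$ members.

A maximal separated set is a cover, so applying this to the dual class gives
$$
\mathsf N(\eta)\le e(d^*+1)(2e/\eta)^{d^*}.\tag{1}
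$$

**Fact B** (Assouad [2]). We have $d<2^{d^*+1}$ and $d^*<2^{d+1}$.

**Fact C** (relative deviations; see [17]). Let $\eta,\beta\le1/2$, and let $\hat D$ be the empirical distribution of $n\ge C(d\log(1/\eta)+\log(1/\beta))/\eta$ samples. With probability at least $1-\beta$,
$$
D(f\ne g)\le2\hat D(f\ne g)+\eta\qquad\text{for all }f,g\in\mathcal F.
$$

**Fact D** (private multiplicative weights [13]; see [10, Section 4.2]). Let $\mathcal Q$ be a finite set of binary functions on $\{0,1\}^b$, and let $\varepsilon\le1$ and $\alpha,\delta\le1/2$. Suppose
$$
n\ge C\,\frac{\sqrt{b\log(1/\delta)}\,\log(b|\mathcal Q|/\alpha)}{\varepsilon\alpha^2}.
$$
Then an $(\varepsilon,\delta)$-private algorithm, given any $n$ records, returns all empirical means of $\mathcal Q$ to within $\alpha$ with probability at least $0.999$.

**Fact E** (Alon, Livni, Malliaris, and Moran [1]). There is $c_0>0$ such that for every $n\ge2$ the following holds for large enough $N$. No $(0.1,\,c_0/(n^2\log n))$-private algorithm learns thresholds on $[N]$ from $n$ labeled examples, to error $1/16$ with probability $15/16$, under every realizable distribution.

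## 4. Main results: learning universal representations

### 4.1 STQ: our quantizer

Fix $\alpha\in(0,1/4]$ and $\beta\in(0,1/2]$.

**Choice of parameters.** Set
$$
\eta=\frac\alpha8,\qquad K=e(d+1)\Big(\frac{2e}\eta\Big)^d,\qquad J=\Big\lceil\frac{\ln K}{\eta}\Big\rceil .
$$
Let $n$ be the least multiple of $J$ that suffices for Fact C with parameters $(\eta,\beta/2)$ and satisfies
$$
n\ge\frac8\eta\,\ln\frac{2eK\sqrt{8/\eta}}{\beta}.\tag{2}
$$
Put $r=n/J$. STQ uses two independent samples, each of size $n$.

**Patterns.** Let $\hat D$ be the empirical distribution of the first sample. Choose a maximal $\mathcal C\subseteq\mathcal F$ with pairwise $\hat D$-disagreement above $\eta$. By Fact A, $|\mathcal C|\le K$. For every $f\in\mathcal F$, fix $\tilde f\in\mathcal C$ with $\hat D(f\ne\tilde f)\le\eta$.

The *pattern* of $x$ is $z(x)=(g(x))_{g\in\mathcal C}$. Denote by $\mathcal Z$ the finite set of all patterns, in lexicographic order. For each distribution $q$ on $\mathcal C$, the definition of $\mathsf N(\eta)$ provides a map $\pi_q:\mathcal Z\to\mathcal Z$ with at most $\mathsf N(\eta)$ values such that
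$$
q\{g:\pi_q(z)_g\ne z_g\}\le\eta\qquad\text{for every }z\in\mathcal Z.\tag{3}
$$

**The sweep.** Let $N_z$ be the number of points of the second sample with pattern $z$. The following algorithm defines a map $Q:\mathcal Z\to\mathcal Z$.

> **Algorithm 1 (the sweep of STQ).**
> Start with $t=0$, with $L_g=0$ for all $g\in\mathcal C$, and with $q$ uniform on $\mathcal C$. For each $z\in\mathcal Z$, in order:
> 1. Set $Y=\min\{N_z,\ r-t\}$ and increase $t$ by $Y$.
> 2. Increase $L_g$ by $Y$ for each $g$ with $\pi_q(z)_g\ne z_g$.
> 3. If $t<r$, set $Q(z)=\pi_q(z)$.
> 4. If $t=r$, set $Q(z)=z$. Then reset $t=0$ and set $q(g)\propto e^{L_g/r}$.

We call the iterations between two resets a *batch*. Thus $q$ is constant within a batch, and a batch counts at most $r$ sample points. The pattern that completes a batch is stored exactly, which takes care of heavy atoms.

**Encoder and decoder.** The encoder outputs the index of $Q(z(x))$ in the range of $Q$. Given $f$, the decoder outputs the coordinate $Q(z(x))_{\tilde f}$.

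### 4.2 Performance of STQ

**Theorem 1.** *STQ is a deterministic learner that uses*
$$
O\Big(\frac{d\log(1/\alpha)+\log(1/\beta)}{\alpha}\Big)
$$
*samples. Its output always has length at most*
$$
\log\mathsf N(\alpha/8)+\log\Big(\frac d\alpha\log\frac1\alpha\Big)+O(1)\ \le\ (d^*+1)\log\frac1\alpha+\log\log\frac1\alpha+O(d^*),
$$
*and has at most $K$ distinct decoding functions $\mathrm{Dec}(\cdot,f)$. For every $D$, with probability at least $1-\beta$, its error is at most $\alpha$.*

See Section 6.1 for the proof.

*Remark 1 (Optimality of the length).* The length is $O(d^*\log(1/\alpha))$, which is optimal in the worst case even when $D$ is known [15, 20].

Moreover, for *every* class, some distribution requires $\log\mathsf N(4\alpha)-1$ bits. This is the packing argument of [20]. For a suitable $q$, take $D$ uniform on $\mathsf N(4\alpha)$ points with pairwise $\rho_q$-distance above $4\alpha$. By Markov's inequality, at least half of these points are decoded to within $2\alpha$, and such points must have distinct codes.

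### 4.3 Lower bound on the number of samples

**Theorem 2.** *Let $d\ge1$, $\alpha\le1/64$, and $\beta\le1/8$. There is a class of VC dimension $d$ for which the following holds for every finite $b$. Any learner, possibly randomized, that attains length $b$ and error at most $\alpha$ with probability $1-\beta$ for every $D$ uses*
$$
n\ge\max\Big\{\frac{d}{48\alpha}\ln\frac1\alpha,\ \ \frac1{8\alpha}\ln\frac1\beta\Big\}
$$
*samples.*

See Section 6.2 for the proof. Together, Theorems 1 and 2 show that there is no worst-case tradeoff between length and sample size, up to constant factors.

## 5. Main results: private query release with public data

### 5.1 Upper bound

**Theorem 3.** *Let $\alpha\le1/4$, $\varepsilon\le1$, and $\delta\le1/2$. Every class has an $(\varepsilon,\delta)$-private, $\alpha$-accurate mechanism with*
$$
n_{\rm pub}=O\Big(\frac d\alpha\log\frac1\alpha\Big),\qquad
n_{\rm priv}=O\Big(\frac{d\sqrt{d^*}}{\varepsilon\alpha^2}\,\sqrt{\log\frac1\delta}\ \log^{3/2}\frac1\alpha\Big).
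$$

See Section 6.3 for the proof.

### 5.2 Lower bounds

**Theorem 4.** *Let $\alpha\le10^{-3}$, $\varepsilon\le1$, and $\delta\le\varepsilon/\sqrt{d^*}$. Suppose that*
$$
\min\{d,d^*\}\ge16\log\big(\max\{d,d^*\}/\alpha\big).
$$
*There is a class with VC dimension at most $d$ and dual VC dimension at most $d^*$ for which every $(\varepsilon,\delta)$-private, $\alpha$-accurate mechanism satisfies*
$$
n_{\rm pub}\ge\frac{c\,d}{\alpha^2}\qquad\text{or}\qquad n_{\rm priv}\ge\frac{c\,d\sqrt{d^*}}{\varepsilon\alpha^2}.
$$

See Section 6.4 for the proof. By Fact B, some logarithmic relation between $d$ and $d^*$ is unavoidable.

**Theorem 5.** *Let $d\ge1$ and $\alpha\le c$. There is a class of VC dimension $d$ for which the following holds for every $n_{\rm priv}\ge2$. Every $\alpha$-accurate mechanism that is $\big(0.1,\ c_0/(n_{\rm priv}^2\log n_{\rm priv})\big)$-private satisfies*
$$
n_{\rm pub}\ge c\,\frac d\alpha\log\frac1\alpha .
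$$

See Section 6.5 for the proof.

*Remark 2 (Tightness).* In these ranges, the public sample size in Theorem 3 is optimal up to a constant. The private sample size is optimal up to a factor $O\big(\sqrt{\log(1/\delta)}\log^{3/2}(1/\alpha)\big)$.

## 6. Proofs

### 6.1 Proof of Theorem 1

The sample bound follows from the choice of $n$, since $\ln K=O(d\log(1/\alpha))$. The decoder depends on $f$ only through $\tilde f$, so there are at most $K$ decoding functions. In Steps 1–3, we fix the first sample.

**Step 1: The length.** At most $n/r=J$ batches are completed. Hence the range of $Q$ lies in the union of $J+1$ codebooks and $J$ exactly stored patterns. Its size is at most $(J+1)(\mathsf N(\eta)+1)$. This gives the first bound on the length. The second follows from (1) and $\log d<d^*+1$.

**Step 2: The counted errors.**

**Lemma 6.** *At the end of the sweep, $L_g\le e\eta n$ for all $g\in\mathcal C$.*

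*Proof.* Let $\Phi=\sum_ge^{L_g/r}$, which starts at $|\mathcal C|\le K$. Consider a batch, complete or not, that counts $t\le r$ points. Let $u_g\in[0,1]$ be the increase of $L_g/r$ during it. By (3), $\sum_gq(g)u_g\le\eta t/r$.

At the start of the batch, $q(g)=e^{L_g/r}/\Phi$. Since $e^u\le1+(e-1)u$ on $[0,1]$, the batch multiplies $\Phi$ by
$$
\sum_gq(g)e^{u_g}\le\exp\big((e-1)\eta t/r\big).
$$
The batches count at most $n$ points in total. Therefore $L_g\le r\ln\Phi\le r\ln K+(e-1)\eta n$. Finally, $r\ln K=(n/J)\ln K\le\eta n$. ∎

**Step 3: From counted errors to true errors.** Let $\kappa=1-1/e$. We begin with an inequality for a single pattern.

**Lemma 7.** *If $N$ is Poisson with mean $\nu$ and $m\ge1$ is an integer, then*
$$
\mathbb E\exp\big(\kappa\nu\,\mathbf 1\{N<m\}-\min\{N,m\}\big)\le1 .
$$

*Proof.* Let $N'$ be Poisson with mean $\nu/e$. The expectation equals
$$
e^{-\nu/e}\sum_{k<m}\frac{(\nu/e)^k}{k!}+e^{-m}\Pr(N\ge m)=\Pr(N'<m)+e^{-m}\Pr(N\ge m).
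$$
We can generate $N'$ by keeping each of $N$ points independently with probability $1/e$. If $N\ge m$ and the first $m$ points are kept, then $N'\ge m$. Hence $e^{-m}\Pr(N\ge m)\le\Pr(N'\ge m)$. ∎

Let $P$ be the law of $z(X)$, and put $\mathrm{err}(g)=P\{z:Q(z)_g\ne z_g\}$.

**Lemma 8.** *For every $g\in\mathcal C$ and $s>0$,*
$$
\Pr\big(\kappa n\,\mathrm{err}(g)-L_g\ge s\big)\le e\sqrt n\,e^{-s}.
$$

*Proof.* With $r$ fixed, the sweep is defined for any vector of counts. We use Poisson approximation [19], and first let the $N_z$ be independent Poisson variables with means $nP(z)$.

When the sweep reaches $z$, put $m_z=r-t\ge1$ and $I_z=\mathbf 1\{\pi_q(z)_g\ne z_g\}$. Both depend only on the counts of earlier patterns. We have $Q(z)_g\ne z_g$ exactly when $I_z=1$ and $N_z<m_z$. Consequently,
$$
\kappa n\,\mathrm{err}(g)-L_g=\sum_{z\in\mathcal Z}I_z\Big(\kappa nP(z)\,\mathbf 1\{N_z<m_z\}-\min\{N_z,m_z\}\Big).
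$$
By Lemma 7, the exponential of each summand has conditional mean at most $1$ given the earlier counts. The exponential of the sum thus has mean at most $1$. By Markov's inequality, the event in the lemma has probability at most $e^{-s}$ in the Poisson model.

Conditioned on $\sum_zN_z=n$, the counts have the same law as in the second sample. This condition has probability $e^{-n}n^n/n!\ge1/(e\sqrt n)$, and the lemma follows. ∎

**Step 4: Completing the proof.** Apply Lemma 8 with $s=\eta n/4$, and take a union bound over $\mathcal C$. Since $\sqrt n\le\sqrt{8/\eta}\,e^{\eta n/8}$, the failure probability is at most $eK\sqrt{8/\eta}\,e^{-\eta n/8}$. By (2), this is at most $\beta/2$. Outside the failure event, Lemma 6 gives
$$
\mathrm{err}(g)\le\frac{e+1/4}{\kappa}\,\eta<5\eta\qquad\text{for all }g\in\mathcal C.
$$
By Fact C, except with probability $\beta/2$, we also have $D(f\ne\tilde f)\le3\eta$ for all $f$. The error on any task $f$ is then at most
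$$
D(f\ne\tilde f)+\mathrm{err}(\tilde f)\le8\eta=\alpha.\qquad∎
$$

### 6.2 Proof of Theorem 2

**The difficult instance.** For $M\ge d$, let $\mathcal X=[M]\times\{1,2,\dots\}$. We call the first coordinate the *block*. The class $\mathcal T_{d,M}$ consists of the functions
$$
f_\tau(i,u)=\mathbf 1\{u\le\tau_i\},
$$
where $\tau\in\{0,1,2,\dots\}^M$ has at most $d$ nonzero entries.

Its VC dimension is $d$. Indeed, one point from each of $d$ blocks forms a shattered set. Two points in one block are not shattered, and points in $d+1$ blocks cannot all be labeled $1$.

**Lemma 9.** *Let $V$ be the number of blocks missed by $n$ uniform draws from $[M]$, where $M\ge2$. If $n\le\frac M2\ln\frac Mm$, then $\Pr(V<m/2)\le4/m$.*

*Proof.* We have $\mathbb EV=M(1-1/M)^n\ge Me^{-2n/M}\ge m$. The events of missing two given blocks are negatively correlated, because $1-2/M\le(1-1/M)^2$. Hence $\operatorname{Var}V\le\mathbb EV$, and Chebyshev's inequality applies. ∎

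**Errors on missed blocks.** Put $N=4d\,2^b$, and let $U_1,\dots,U_M$ be independent and uniform on $[N]$. The distribution $D$ picks a block $i$ from a fixed law, specified below, and outputs $(i,U_i)$.

Condition on the sample and on the learner's coins. This fixes the representation. Let $S$ be a nonempty set of at most $d$ blocks missed by the sample. The variables $U_i$, $i\in S$, are still independent and uniform. We claim that, with probability at least $3/8$, some task is decoded wrongly on at least half of the blocks in $S$.

In each block $i\in S$, pair up elements of $[N]$ that have the same code. At most $2^b$ elements remain unpaired. Thus, with probability at least $3/4$, all $U_i$ with $i\in S$ are paired. Condition on the pairs containing them.

Let $\tau_i$ be the smaller member of the pair for $i\in S$, and let $\tau_i=0$ otherwise. The task $f_\tau$ and the decoder's answers are now fixed. The true values $f_\tau(i,U_i)$, $i\in S$, are independent fair bits. At least half of the answers are therefore wrong with probability at least $1/2$, which proves the claim.

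**Completing the proof.** Take $M=\lceil d/(4\alpha)\rceil$, so that $d/(2M)>\alpha$.

First, let the block be uniform, and suppose that
$$
n\le\frac d{48\alpha}\ln\frac1\alpha\le\frac d{8\alpha}\ln\frac1{32\alpha}\le\frac M2\ln\frac M{8d}.
$$
By Lemma 9, at least $d$ blocks are missed with probability at least $1/2$. By the claim, the error is at least $d/(2M)>\alpha$ with probability at least $3/16>\beta$. This is a contradiction.

Second, give block $1$ mass $2\alpha$ and block $2$ the rest. Block $1$ is missed with probability at least $e^{-4\alpha n}$. The claim with $S=\{1\}$ gives $\frac38e^{-4\alpha n}\le\beta$. Since $\beta\le1/8$, this implies $n\ge\frac1{8\alpha}\ln\frac1\beta$. ∎

### 6.3 Proof of Theorem 3

Run STQ on the public sample, with error $\alpha/3$ and failure probability $0.001$. This gives an encoder of length $b=O(d^*\log(1/\alpha))$. It also gives a set $\mathcal Q=\{\mathrm{Dec}(\cdot,f):f\in\mathcal F\}$ with $\log|\mathcal Q|=O(d\log(1/\alpha))$.

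Encode each private record, and apply Fact D to $\mathcal Q$ with accuracy $\alpha/3$. Let $G(f)$ be the answer to $\mathrm{Dec}(\cdot,f)$. By Fact B, $\log(b|\mathcal Q|/\alpha)=O(d\log(1/\alpha))$, so the stated $n_{\rm priv}$ suffices.

The encoder depends only on the public sample and acts on each record separately. The mechanism is therefore $(\varepsilon,\delta)$-private.

By Hoeffding's inequality and a union bound, the empirical means of $\mathcal Q$ are within $\alpha/3$ of their expectations with probability $0.999$. When STQ succeeds, the expectation of $\mathrm{Dec}(\mathrm{Enc}(X),f)$ is within $\alpha/3$ of $D(f)$. The three errors add up to at most $\alpha$, with probability at least $0.997$. ∎

### 6.4 Proof of Theorem 4

**Step 1: The difficult instance.** Set
$$
a=\lfloor d/2\rfloor,\qquad p=\lfloor d^*/2\rfloor,\qquad k=\lfloor(1000\alpha)^{-2}\rfloor .
$$
Let $\mathcal H$ be a multiset of at most $(2k)^4$ vectors in $\{\pm1\}^k$ whose uniform member has 4-wise independent uniform coordinates. To obtain one, evaluate all polynomials of degree at most $3$ at $k$ points of a binary field of size at most $2k$, and keep one bit of each value.

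On $\mathcal X=[a]\times[k]\times\{\pm1\}^p$, consider the functions
$$
f_{\sigma,h,j}(i,l,z)=\frac{1+\sigma_ih_lz_j}2,\qquad\sigma\in\{\pm1\}^a,\ h\in\mathcal H,\ j\in[p].
$$
By our assumption on $d$ and $d^*$, the VC dimension is at most $a+4\log(2k)+\log p\le d$. Likewise, the dual VC dimension is at most $\log|\mathcal X|=p+\log(ak)\le d^*$.

We call $w=(i,l)$ a *cell*. Draw independent $\theta_{w,j}$ uniformly from $[-1,1]$. Under $D_\theta$, the cell $w$ is uniform, and given $w$ the $z_j$ are independent with means $\theta_{w,j}$. We assume $n_{\rm pub}\le ak/2$ and show that $n_{\rm priv}\ge ak\sqrt p/(60\varepsilon)$.

**Step 2: Accuracy yields an estimate of $\theta$.** Given $G$, let $\hat\theta\in[-1,1]^{akp}$ minimize $\max_f|G(f)-D_{\hat\theta}(f)|$, and put $\xi=\hat\theta-\theta$.

When the mechanism succeeds, $|D_{\hat\theta}(f)-D_\theta(f)|\le2\alpha$ for all $f$. Maximizing over $\sigma$ gives
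$$
\frac1{ak}\sum_i\Big|\sum_lh_l\,\xi_{(i,l),j}\Big|\le4\alpha\qquad\text{for all }h\text{ and }j.
$$
For $v\in\mathbb R^k$ and uniform $h\in\mathcal H$, we have $\mathbb E\langle h,v\rangle^2=\|v\|_2^2$ and $\mathbb E\langle h,v\rangle^4\le3\|v\|_2^4$. Hölder's inequality then gives
$$
\mathbb E|\langle h,v\rangle|\ge\|v\|_2/\sqrt3\ge\|v\|_1/\sqrt{3k}.
$$
Averaging over $h$, the mean of the $|\xi_{w,j}|$ is at most $4\alpha\sqrt{3k}\le0.007$. Since $|\xi_{w,j}|\le2$ always, and failure has probability at most $0.01$,
$$
\mathbb E\sum_{w,j}\xi_{w,j}^2\le(0.014+0.04)\,akp\le0.06\,akp.\tag{4}
$$

**Step 3: The estimate correlates with the private records.** Denote the private records by $(W_t,Z_t)$. Let $\mathcal U$ be the set of cells with no public record, so $|\mathcal U|\ge ak/2$. Define
$$
S_t=\mathbf 1\{W_t\in\mathcal U\}\sum_{j=1}^p\hat\theta_{W_t,j}\,\big(Z_{t,j}-\theta_{W_t,j}\big).
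$$

We recall the fingerprinting identity [6, 11]. Let $\vartheta$ be uniform on $[-1,1]$, and let $y_1,\dots,y_m$ be conditionally independent signs with mean $\vartheta$. For a function $\phi(y)$, put $\psi(\vartheta)=\mathbb E[\phi\mid\vartheta]$. Differentiating the likelihood gives $\mathbb E[\phi\sum_t(y_t-\vartheta)\mid\vartheta]=(1-\vartheta^2)\psi'(\vartheta)$. Integration by parts then gives
$$
\mathbb E\Big[\phi\sum_t(y_t-\vartheta)\Big]=2\,\mathbb E[\vartheta\phi].
$$

Condition on the cells of all records, which are independent of $\theta$. Fix $w\in\mathcal U$ and $j\in[p]$. Condition further on the mechanism's coins, on the other parameters, and on all data bits except the $Z_{t,j}$ with $W_t=w$. Since $w$ has no public record, these variables are independent of $\theta_{w,j}$. The identity thus applies with $\phi=\hat\theta_{w,j}$.

Summing over $w$ and $j$, and using $2\theta\hat\theta\ge\theta^2-\xi^2$ together with (4), we get
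$$
\sum_t\mathbb ES_t=\mathbb E\sum_{w\in\mathcal U}\sum_j2\theta_{w,j}\hat\theta_{w,j}\ge\Big(\frac16-0.06\Big)akp\ge\frac{akp}{10}.\tag{5}
$$

**Step 4: Privacy limits each correlation.** Fix $t$. Run the mechanism with record $t$ replaced by a fresh draw from $D_\theta$. Define $S_t'$ like $S_t$, using the new estimate and the *original* record.

Given $\theta$, $W_t$, the public sample, and the new estimate, the $p$ summands of $S'_t$ are independent and centered, each with variance at most $1$. Hence the positive and negative parts of $S'_t$ have a common mean $\mu\le\sqrt p/2$.

Now condition on $\theta$ and on all records, including the fresh one. Then $S_t$ and $S_t'$ are the same function of the output, bounded by $2p$ in absolute value, evaluated on neighboring inputs. Applying privacy to the positive and negative parts, and then averaging, gives
$$
\mathbb ES_t\le(e^\varepsilon\mu+2p\delta)-(e^{-\varepsilon}\mu-2p\delta)\le2\varepsilon\sqrt p+4p\delta\le6\varepsilon\sqrt p.
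$$
With (5), this yields $n_{\rm priv}\ge ak\sqrt p/(60\varepsilon)$. ∎

### 6.5 Proof of Theorem 5

We use $\mathcal T_{d,M}$ with $M=\lfloor d/(128\alpha)\rfloor$. Suppose that a mechanism as in the theorem has
$$
n_{\rm pub}\le\frac M2\ln\frac M{400d}.
$$
For small $\alpha$, the right side is of order $(d/\alpha)\log(1/\alpha)$. Put $n=n_{\rm priv}$ and take $N$ from Fact E. We build a private learner for the thresholds $u\mapsto\mathbf 1\{u\le s\}$ on $[N]$.

**Step 1: Labeled examples as points.** Encode $(u,1)$ as $u$ and $(u,0)$ as $N+u$. If the encoded distribution has distribution function $F$, then threshold $s\in\{0,\dots,N\}$ has error $F(N+s)-F(s)$. Given an estimate of $F$ that is uniformly within $1/64$, we minimize the estimated error. For a realizable distribution, the resulting threshold has error at most $1/16$.

**Step 2: Few blocks are estimated badly.** Let $D$ be a distribution on $[M]\times[2N]$ with a uniform block. From the output $G$, choose any $D'$ of the same form with $|D'(f)-G(f)|\le\alpha$ for all $f$, or an arbitrary one if none exists. Call a block *bad* if its conditional distribution functions under $D$ and $D'$ differ somewhere by more than $1/64$.

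When the mechanism succeeds, fewer than $2d$ blocks are bad. Otherwise, $d$ of the differences have the same sign, and the corresponding task satisfies $|D(f)-D'(f)|>d/(64M)\ge2\alpha$.

**Step 3: Planting the input in a missed block.** Fix a finitely supported prior $\Pi$ on realizable distributions. The learner proceeds as follows.

1. It draws $n_{\rm pub}$ uniform blocks for the public records, and picks $i^*$ uniformly among the missed blocks. If there is none, it outputs a fixed threshold.
2. It draws a distribution from $\Pi$ independently for every other block, and uses these to generate the public records.
3. For $t\in[n]$, it draws a uniform block for private record $t$. If the block is $i^*$, it uses its own $t$th input example. Otherwise, it samples from that block's distribution.
4. It runs the mechanism, and applies Step 1 to block $i^*$ of $D'$.

Each input example affects at most one private record, so the learner inherits the privacy of the mechanism.

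Suppose that the input distribution is also drawn from $\Pi$. Then the block distributions are i.i.d., and given the public blocks, $i^*$ is independent of the set of bad blocks. By Lemma 9, at least $200d$ blocks are missed, except with probability $0.01$. The learner therefore fails with probability at most
$$
0.01+0.01+\frac{2d}{200d}=0.03 .
$$

**Step 4: Completing the proof.** The private learners with $n$ examples and output in $\{0,\dots,N\}$ form a compact convex set of stochastic matrices. The success probability is linear in the learner and in $\Pi$. By the minimax theorem [21], a single private learner succeeds with probability at least $0.97>15/16$ under every realizable distribution. This contradicts Fact E. ∎

## 7. Concluding Remarks

We showed that universal representations of optimal length can be learned with the PAC sample size, and that no finite length allows a smaller order of samples in the worst case. The same quantizer determines the sample complexity of private query release with public data, up to logarithmic factors.

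Two questions remain. First, our results concern bits and samples, and STQ as described may visit exponentially many patterns. It would be useful to know which classes admit an efficient version. Second, we have not closed the logarithmic gap in Remark 2.
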